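# A short proof of the modular $\mathfrak{sl}_2$-categorification theorems of Nandakumar and Zhao

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandakumar and Zhao showed that certain singular blocks of restricted $\mathfrak{sl}_n$-modules categorify $(\mathbb C^2)^{\otimes n}$. They also showed that this action has a graded lift, equivalent to the Cautis–Kamnitzer–Licata action on cotangent bundles of Grassmannians. Their proof takes all the graded relations from the theorem of Cautis, Kamnitzer and Licata. We prove both results without that theorem, for every $p>n$. The graded action is inherited from symmetric polynomials, and its commutation relation is the invertibility of a Cauchy–Vandermonde matrix.

## 1. Statements

Let $k$ be algebraically closed of characteristic $p>n\ge2$. Put $\mathfrak g=\mathfrak{sl}_n(k)$, $V=k^n$ and $\omega_r=(1^r,0^{n-r})$. For $0\le r\le n$, let $\mathcal C_r$ be the category of finite-dimensional restricted $\mathfrak g$-modules with generalized Harish-Chandra character $\omega_r-\rho$. Write $\mathrm{pr}_r$ for the projection to $\mathcal C_r$, taken to be zero for other $r$. For $M\in\mathcal C_r$ put
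$$EM=\mathrm{pr}_{r+1}(V\otimes M),\qquad FM=\mathrm{pr}_{r-1}(V^*\otimes M).$$

**Theorem A.** *The functors $E,F$, the operator $X=\sum e_{ij}\otimes e_{ji}$ and the flip $T$ of $V\otimes V$ make $\bigoplus_r\mathcal C_r$ an $\mathfrak{sl}_2$-categorification in the sense of Chuang and Rouquier, with parameters $q=1$, $a=0$. Its complexified Grothendieck group is $(\mathbb C^2)^{\otimes n}$.*

Let $\mathcal C_r^{\rm gr}$ be Riche's graded version of $\mathcal C_r$, recalled in §3. Our grading shift is $(M\langle1\rangle)_i=M_{i+1}$.

Let $\mathbb G_m$ scale the fibres of $T^*\mathrm{Gr}(r,n)$ with weight 2. Normalize the equivariant shift so that a fibrewise linear function is a map $\mathcal O\to\mathcal O\{2\}$. For $s=r+m\ge r$ put
$$W=\{(V_r\subset V_s,\ \xi):\ \xi V\subset V_r,\ \xi V_s=0\}\subset T^*\mathrm{Gr}(r,n)\times T^*\mathrm{Gr}(s,n).$$
The Cautis–Kamnitzer–Licata kernels, indexed as in [NZ], are
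$$\mathcal E^{(m)}=\mathcal O_W\otimes\det(V_s/V_r)^{n-r-s}\{m(n-s)\},\qquad
\mathcal F^{(m)}=\mathcal O_W\otimes(\det V_r\otimes\det V_s)^m\{mr\}.\tag{1}$$

**Theorem B.**

1. *The categories $\mathcal C_r^{\rm gr}$ carry a strong categorical $\mathfrak{sl}_2$-action, in the sense of [CKL2, §2.1], by exact functors $E^{(m)},F^{(m)}$.*
2. *Forgetting the grading intertwines $E^{(1)},F^{(1)}$ with the functors $E,F$ of Theorem A.*
3. *There are equivalences $\Gamma_r:D^b(\mathcal C_r^{\rm gr})\to D^b\mathrm{Coh}^{\mathbb G_m}(T^*\mathrm{Gr}(r,n))$ that take $\langle1\rangle$ to $[1]\{-1\}$ and take $E^{(m)},F^{(m)}$ to the transforms with kernels (1).*

**Previous proofs.** Both theorems are due to Nandakumar and Zhao [NZ]. Theorem A is a modular analogue of [BFK], and they prove it by counting addable and removable boxes. The general theory of [BSW] also produces such ungraded actions.

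Theorem B is the harder result. Its proof in [NZ] has three inputs: localization, linear Koszul duality, and the theorem that the kernels (1) define a strong action. The third input supplies every natural transformation and every relation. It is proved by computing convolutions on compactifications [CKL1], and then extracting the nil-Hecke action from obstruction classes of deformations [CKL2]. It is stated over $\mathbb C$, and [NZ] remark that its proof works for $p\gg0$. The related treatments that I know, [NZ2] and [CK], also start from a previously constructed geometric action.

**What is new.** We remove the third input. Projective modules deform to vector bundles on partial Grothendieck resolutions, and maps of vector bundles extend across subsets of codimension two. Outside such a subset, translation functors are induction and restriction between rings of partially symmetric polynomials. So the relations need only be checked for polynomials.

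We compute no convolution of the kernels (1), and we use no structure theorem for $\mathfrak{sl}_2$-categorifications. The relations among the transforms (1) become a consequence, for every $p>n$.

**Credit.** The polynomial action is due to Chuang and Rouquier, Lauda, and Rouquier [CR, La, Ro]; we include a direct proof. Restricting to regular elements is a form of Soergel's method, and related uses appear in [D, BR, Lo]. Section 2 adapts [CR, §§7.4–7.5]. The functoriality of Koszul duality reproved in §7 is due to Riche [Ri], and the final determinant twist appears in [NZ].

## 2. Proof of Theorem A

Since $p\nmid n$, we have $\mathfrak{gl}_n=\mathfrak g\oplus k$. We may therefore work with restricted $\mathfrak{gl}_n$-modules on which the centre acts by the appropriate scalar.

Take $\rho=(0,-1,\dots,1-n)$. Label the Harish-Chandra character of a highest weight $\lambda$ by the multiset of entries of $\lambda+\rho$ modulo $p$. Thus $\mathcal C_r$ has label $\omega_r$, and it has $\binom nr$ simple objects.

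Tensoring with $\Lambda^jV$ raises $j$ entries of a label by one, and tensoring with $\Lambda^jV^*$ lowers $j$ entries by one, as one sees on baby Verma modules. We will twice use the following observation.

$(*)$ *If $j$ changes of single entries increase the number of entries equal to $1$ by $j$, then each change creates a $1$.*

**The Grothendieck group.** The functors $E,F$ are exact and biadjoint. Let $N$ be the complex vector space with basis $v_i$, for integers $i\equiv0,1\pmod p$. Make each pair $v_{pj},v_{pj+1}$ a standard $\mathfrak{sl}_2$-module, with $ev_{pj}=v_{pj+1}$.

For $a_1>\dots>a_n$, send $v_{a_1}\wedge\dots\wedge v_{a_n}$ to the class of the Weyl module of highest weight $a-\rho$. This gives a map
$$\Lambda^nN\longrightarrow\mathbb C\otimes K_0\Big(\bigoplus_r\mathcal C_r\Big).$$
It is onto, because restricted simple modules lift to $GL_n$, and Weyl modules span $K_0(\mathrm{Rep}\,GL_n)$.

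By Pieri's rule, tensoring with $V$ or $V^*$ raises or lowers one index in all possible ways. After projecting to our blocks, this says that the map intertwines $e,f$ with $[E],[F]$. So the target is an $\mathfrak{sl}_2$-module whose space of weight $2r-n$ is $\mathbb C\otimes K_0(\mathcal C_r)$. Its character identifies it with $(\mathbb C^2)^{\otimes n}$.

**The natural transformations.** The operator $X$ is a module endomorphism of $V\otimes M$, so it preserves $EM$. By $(*)$, $E^2M=\mathrm{pr}_{r+2}(V\otimes V\otimes M)$, so $T$ preserves $E^2M$.

The relation $T^2=1$ and the braid relation are clear. On $V\otimes V\otimes M$ we have $X1_E=X_{12}+X_{13}$, $1_EX=X_{23}$ and $X_{12}=T$. Hence $T(1_EX)T=X1_E-T$.

Finally, the Casimir element $C=\sum e_{ij}e_{ji}$ acts on $V$ by $n$. On the block with label $a$ its only eigenvalue is $\sum a_i(a_i+n-1)$ plus a fixed constant. This increases by $n$ from $\omega_r$ to $\omega_{r+1}$. So $2X=C_{V\otimes M}-C_V-C_M$ is nilpotent on $EM$. $\square$

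## 3. The two quoted results

For $I\subset\{0,\dots,n\}$, let $\mathrm{Fl}_I$ be the variety of flags $(V_i)_{i\in I}$ with $\dim V_i=i$. Put
$$Y_I=\{(y,V_\bullet)\in\mathfrak g\times\mathrm{Fl}_I:\ yV_i\subset V_i\}.$$
This is the total space of the bundle $\mathfrak p_I$ of parabolic subalgebras. Since $\mathfrak g/\mathfrak p_I$ is the tangent bundle of $\mathrm{Fl}_I$, the variety $Y_I$ is smooth of dimension $\dim\mathfrak g$ and has trivial canonical bundle.

Grade $S=k[\mathfrak g]$ by putting $\mathfrak g^*$ in degree 2, and let $\mathbb G_m$ act on $Y_I$ accordingly. Let $K=S\otimes\Lambda\mathfrak g^*$ be the Koszul resolution of $k=S/S_+$. Let $\mathcal D_I$ be the derived category of equivariant dg modules over $\mathcal O_{Y_I}\otimes_SK$ with bounded coherent cohomology.

The inclusion $\Omega^1_{\mathrm{Fl}_I}=\mathfrak p_I^\perp\subset\mathfrak g^*\otimes\mathcal O$ gives the usual Koszul quasi-isomorphism of sheaves of dg algebras on $\mathrm{Fl}_I$,
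$$\Lambda(\Omega^1_{\mathrm{Fl}_I})\longrightarrow\mathcal O_{Y_I}\otimes_SK.\tag{2}$$
Here $\Omega^1$ has cohomological degree $-1$ and internal degree $2$. The maps (2) are compatible with forgetting steps of the flag. From now on, direct and inverse images are derived.

### Localization

We suppress Frobenius twists and use the trace form to identify the $p$-centre of $U\mathfrak g$ with $S$. Consider $a\in\mathbb Z^n$ with $a_1\ge\dots\ge a_n$ and $a_1-a_n<p$. Put $I(a)=\{i:a_i>a_{i+1}\}$. Complete $U\mathfrak g$ at $S_+$, and let $U_a$ be the summand with generalized Harish-Chandra character $a-\rho$.

We use the localization theorem of Bezrukavnikov, Mirković and Rumynin, and Riche's restricted version of it, in the following form.

**(L1)** There is an equivariant tilting bundle $\mathcal T_a$ on $Y_{I(a)}$ such that the graded $S$-algebra $A_a=\mathrm{End}(\mathcal T_a)^{\rm op}$ has completion $U_a$. Thus $R\mathrm{Hom}(\mathcal T_a,-)$ identifies $D^b\mathrm{Coh}(Y_{I(a)})$ with $D^b(A_a\text{-mod})$, and likewise equivariantly.

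**(L2)** Suppose $I(b)\subset I(a)$. On finite-dimensional $U_a$- and $U_b$-modules, direct and inverse image along $Y_{I(a)}\to Y_{I(b)}$ correspond to the translation functors $T_a^b$ and $T_b^a$. Here $T_a^b$ tensors with the simple $GL_n$-module of extremal weight $b-a$ and projects to the block $b$.

**(L3)** Put $\bar A_a=A_a/S_+A_a$, which is the block of the restricted enveloping algebra. By PBW, $A_a$ is free over $S$, so $A_a\otimes_SK\to\bar A_a$ is a quasi-isomorphism. Through it, $R\mathrm{Hom}(\mathcal T_a,-)$ gives an equivalence $\mathcal D_{I(a)}\simeq D^b(\bar A_a\text{-gmod})$.

Statements (L1) and (L2) are [BMR, Theorem 1.5.1 and Lemma 2.2.5] on the formal neighbourhood of the zero section, with $\mathcal T_a$ dual to the splitting bundle. The passage to $Y_{I(a)}$ is standard; compare [BM]. The splitting bundle has no self-extensions, so it is equivariant by Vologodsky's theorem [BF, Appendix]. Since the action is contracting, the bundle extends, and the tilting property can be tested along the zero section [BK, §2]. For (L3), see [Ri, Theorem 3.4.14 and §10].

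Write $\mathcal T_r,A_r$ when $a=\omega_r$. Then $\mathcal C_r=\bar A_r\text{-mod}$ and $\mathcal C_r^{\rm gr}=\bar A_r\text{-gmod}$. Equivalently, $\mathcal C_r^{\rm gr}$ consists of the objects of $\mathcal D_r$ that correspond to modules after forgetting the grading. So it is the graded category used in [NZ]. We do not use Koszulity of the grading.

### Koszul duality

**(K)** Let $\mathfrak n$ be a subbundle of a trivial bundle on a smooth variety. Place $\mathfrak n$ in bidegree $(-1,2)$ and $\mathfrak n^\vee$ in bidegree $(2,-2)$. For a coherent graded dg module $M$ over $\Lambda\mathfrak n$, put
$$\kappa(M)=\mathrm{Sym}(\mathfrak n^\vee)\otimes_{\mathcal O}M,$$
with the Koszul differential, and take the sum of the two degrees as the new cohomological degree. Then $\kappa$ is an equivalence from the derived category of such dg modules to $D^b\mathrm{Coh}^{\mathbb G_m}(\mathrm{Tot}\,\mathfrak n)$. It takes $\langle1\rangle$ to $[1]\{-1\}$.

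This is the Bernstein–Gelfand–Gelfand correspondence in families [Ri, §§2.1–2.3]. Neither quoted result involves an $\mathfrak{sl}_2$-relation.

## 4. The action on symmetric polynomials

We recall the axioms of a strong action [CKL2, §2.1], giving the $r$-th category weight $2r-n$. The categories must be Hom-finite and idempotent complete, as the $\mathcal C_r^{\rm gr}$ are. Below, $[j]$ is the balanced quantum integer, multiplicities denote sums of shifts, and $E=E^{(1)}$, $F=F^{(1)}$.

**(S1)** The functor $E^{(m)}$ from $r$ to $s=r+m$ has right adjoint $F^{(m)}\langle c\rangle$ and left adjoint $F^{(m)}\langle-c\rangle$, where $c=m(r+s-n)$.

**(S2)** There are $x\in\mathrm{End}(E)$ and $t\in\mathrm{End}(E^2)$, of degrees $2$ and $-2$. They satisfy $t^2=0$, the braid relation, and $x_1t-tx_2=1=tx_1-x_2t$, where $x_1=x1_E$ and $x_2=1_Ex$.

**(S3)** We have $E^{(l)}E^{(m)}\cong\frac{[l+m]!}{[l]![m]!}E^{(l+m)}$. There are maps $\iota:E^{(m+1)}\to EE^{(m)}$ and $\pi:EE^{(m)}\to E^{(m+1)}$ of degree $-m$ such that each of the families $(x^j\iota)_{0\le j\le m}$ and $(\pi x^j)_{0\le j\le m}$ gives such an isomorphism. The same holds for $E^{(m)}E$.

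**(S4)** Let $\eta:1\to FE$ and $\varepsilon:EF\to1$ be the unit and counit, with shifts suppressed. Let $\sigma$ be the composite $EF\xrightarrow{\eta}FEEF\xrightarrow{t}FEEF\xrightarrow{\varepsilon}FE$. On the $r$-th category, the following maps of degree zero are isomorphisms:
$$\begin{aligned}
(\sigma,\ (x^j\eta)_{0\le j<n-2r})&:\ EF\oplus[n-2r]\,1\to FE&&(2r\le n),\\
(\sigma,\ (\varepsilon x^j)_{0\le j<2r-n})&:\ EF\to FE\oplus[2r-n]\,1&&(2r\ge n).
\end{aligned}$$

**(S5)** For $m\ge0$, the functor $E^{(m)}$ from $r$ to $r+m$ has no endomorphisms of negative degree, and only scalars in degree zero.

Give $z_1,\dots,z_n$ degree 2. Let $R_I\subset k[z_1,\dots,z_n]$ be the invariants of the Young subgroup whose blocks are cut at $I$. For any $r,s$, let $d(r,s)$ be the relative dimension of $\mathrm{Fl}_{r,s}\to\mathrm{Fl}_r$. It is $(s-r)(n-s)$ if $r\le s$, and $s(r-s)$ if $r\ge s$. Define the $(R_s,R_r)$-bimodule
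$$P_{sr}=R_{r,s}\langle d(r,s)\rangle .$$

**Proposition 1.** *The bimodules $E^{(m)}=P_{r+m,r}$ and $F^{(m)}=P_{r,r+m}$ satisfy (S1)–(S4), with all natural transformations given by bimodule maps.*

*Proof.* (S1) The extension $R_r\subset R_{r,s}$ is a finite free extension of graded polynomial rings, hence a Frobenius extension. The top degree of a homogeneous basis is $2d(r,s)$, so
$$\mathrm{Hom}_{R_r}(R_{r,s},R_r)\cong R_{r,s}\langle2d(r,s)\rangle.$$
Thus $P_{sr}$ has right adjoint $P_{rs}\langle d(s,r)-d(r,s)\rangle$ for all $r,s$. This gives both adjunctions.

(S2) For $r\le s\le s'$, multiplication identifies $R_{s,s'}\otimes_{R_s}R_{r,s}$ with $R_{r,s,s'}$. Let $x$ be multiplication by $z_{r+1}$ on $R_{r,r+1}$. On $R_{r,r+1,r+2}$ put $t(f)=(f-f')/(z_{r+2}-z_{r+1})$, where $f'$ is $f$ with these two variables exchanged. The relations are the usual ones for divided differences.

(S3) The ring $R_{r,s,s'}$ is free over $R_{r,s'}$, and its graded rank is a Gaussian binomial coefficient. If $s=r+m$ and $s'=s+1$, a basis is $1,z_{s+1},\dots,z_{s+1}^m$. Take $\iota$ to be the inclusion and $\pi$ the coefficient of $z_{s+1}^m$. For $E^{(m)}E$ use $z_{r+1}$ instead.

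(S4) As left $R_r$-modules, $FE$ and $EF$ are free of graded ranks $[r+1][n-r]$ and $[r][n-r+1]$. The difference is $[n-2r]$. So each map in (S4) has degree zero and goes between free $R_\emptyset$-modules of equal graded rank. Its determinant is therefore a scalar. It suffices to prove invertibility after specializing the symmetric polynomials at one set $Z\subset k$ of $n$ distinct elements.

After this specialization, $R_I$ is the ring of functions on chains of subsets of $Z$ with sizes in $I$. Fix an $r$-subset $J$ and its one-dimensional $R_r$-module. A word in $E,F$, applied to this module, has a basis of paths starting at $J$. For example, $(+a,-b)$ means "add $a$, then remove $b$". The map $x$ multiplies a step $+b$ by $b$, and
$$t(+a,+b)=\frac{(+a,+b)+(+b,+a)}{b-a}.$$
The unit inserts the paths $(+b,-b)$. The counit deletes $(-a,+a)$ and kills $(-a,+b)$ for $b\ne a$. The insertion and deletion coefficients are nonzero, by the adjunction identities. Write $\eta_b,\varepsilon_a$ for these coefficients at $J$. For $a\in J$ and $c\notin J$ we obtain
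$$\sigma(-a,+c)\in k^\times\cdot(+c,-a),$$
$$\sigma(-a,+a)=\varepsilon_a\sum_{b\notin J}\frac{\eta_b}{b-a}\,(+b,-b),\qquad
x^j\eta(1)=\sum_{b\notin J}\eta_b\,b^j\,(+b,-b).$$

The first formula matches up the paths that do not return to $J$. Suppose $2r\le n$. Up to rescaling rows and columns, the remaining square matrix evaluates the functions
$$\frac1{u-a}\quad(a\in J),\qquad u^j\quad(0\le j<n-2r)$$
at the $n-r$ points of $Z\setminus J$. A nontrivial linear combination of these functions is $f(u)/\prod_{a\in J}(u-a)$ with $f\neq0$ and $\deg f<n-r$. It cannot vanish at all these points, so the matrix is invertible.

If $2r\ge n$, we get the transpose of such a matrix, with $J$ and $Z\setminus J$ exchanged. The same calculation applies to the mirror-image maps built from the other adjunction. $\square$

## 5. Proof of Theorem B(1)

For any $r,s$, consider the projections and the functor
$$Y_r\xleftarrow{\ \alpha\ }Y_{r,s}\xrightarrow{\ \beta\ }Y_s,\qquad\Phi_{sr}=\beta_*\alpha^*\langle d(r,s)\rangle.$$
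Let $\mathcal P_r$ be the category of equivariant summands of finite sums of shifts of $\mathcal T_r$. It is equivalent to the category of finitely generated graded projective $A_r$-modules.

**Lemma 2.** *$\Phi_{sr}$ takes $\mathcal P_r$ to $\mathcal P_s$.*

*Proof.* Our varieties have equal dimensions and trivial canonical bundles. So, ignoring gradings, $\alpha_*\beta^*$ is right adjoint to $\beta_*\alpha^*$. By (L2) with $a=\omega_r+\omega_s$, this adjoint acts on finite-dimensional $U_s$-modules as a composite of two translation functors. In particular, it takes them to modules.

Put $N=R\mathrm{Hom}(\mathcal T_s,\Phi_{sr}\mathcal T_r)$. By adjunction, $\mathrm{Ext}^i_{A_s}(N,L)=0$ for all $i\ne0$ and all finite-dimensional $\bar A_s$-modules $L$. Hence the minimal graded projective resolution of $N$ is concentrated in degree zero. $\square$

Let $\mathfrak g^\circ$ be the set of regular matrices, that is, those with a cyclic vector. Let $Y_I^\circ$ be its preimage in $Y_I$.

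**Lemma 3.** *Characteristic polynomials give $Y_I^\circ\cong\mathfrak g^\circ\times_{\mathrm{Spec}\,R_\emptyset}\mathrm{Spec}\,R_I$, compatibly with the projections. The complement of $Y_I^\circ$ in $Y_I$ has codimension at least two.*

*Proof.* The fibre product parametrizes a regular matrix together with a factorization of its characteristic polynomial $\chi$ into monic factors of the degrees prescribed by $I$. For a family of regular matrices, locally $\mathcal O^n\cong\mathcal O[u]/(\chi)$. A quotient of this module that is locally free of rank $j$ is $\mathcal O[u]/(f)$, for a unique monic divisor $f$ of $\chi$ of degree $j$. So invariant flags are the same as factorizations.

A nonregular upper triangular matrix lies on one of the hyperplanes $y_{ii}=y_{jj}$. Each of these hyperplanes contains a regular nilpotent matrix. This proves the codimension bound for full flags. The space for full flags surjects onto $Y_I$ over $\mathfrak g$ and has the same dimension, so the bound holds for every $I$. $\square$

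**Construction of the action.** By Lemma 3, a coherent sheaf on $Y_r^\circ$ is a coherent sheaf on $\mathfrak g^\circ$ with an action of $R_r$ extending that of $R_\emptyset$. Over $\mathfrak g^\circ$, the functor $\Phi_{sr}$ is $P_{sr}\otimes_{R_r}-$. So Proposition 1 gives (S1)–(S4) on the categories $\mathrm{Coh}^{\mathbb G_m}(Y_r^\circ)$.

By the codimension bound, restriction embeds $\mathcal P_r$ as a full subcategory of $\mathrm{Coh}^{\mathbb G_m}(Y_r^\circ)$. By Lemma 2, the functors preserve these subcategories. Therefore the $\mathcal P_r$ inherit all the natural transformations and the relations (S1)–(S4).

On projective modules, $\Phi_{sr}$ is tensoring with the graded $(A_s,A_r)$-bimodule
$$B_{sr}=\mathrm{Hom}(\mathcal T_s,\Phi_{sr}\mathcal T_r).$$
The two actions of $S$ on $B_{sr}$ agree, and $B_{sr}$ is free over $S$ by Lemma 2. Our natural transformations are maps between tensor products of these bimodules. Reduction modulo $S_+$ preserves tensor products, identities between maps, and isomorphisms. Hence the bimodules $\bar B_{sr}=B_{sr}/S_+B_{sr}$ define functors
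$$E^{(m)}=\bar B_{r+m,r}\otimes_{\bar A_r}-,\qquad F^{(m)}=\bar B_{r,r+m}\otimes_{\bar A_{r+m}}-$$
on the categories $\mathcal C_r^{\rm gr}$ that satisfy (S1)–(S4). They are exact by (S1).

**The axiom (S5).** Endomorphisms of the graded functor $\bar B_{sr}\otimes-$ are the same as $(A_s,A_r)$-bimodule maps $B_{sr}\to\bar B_{sr}$.

Let $i:Y_{r,s}\hookrightarrow Y_r\times Y_s$ be the embedding, and let $\mathcal N$ be its normal bundle. The tilting bundle $\mathcal T_r^\vee\boxtimes\mathcal T_s$ identifies $B_{sr}$ and $\bar B_{sr}\simeq B_{sr}\otimes_SK$ with $i_*\mathcal O$ and $i_*(\mathcal O\otimes_SK)$, up to a common shift. So the graded space in question is
$$\mathrm{Hom}_{D^b(Y_{r,s})}(i^*i_*\mathcal O,\ \mathcal O\otimes_SK).$$
The source has cohomology $\Lambda^a\mathcal N^\vee$ in degree $-a$. By (2), the target has cohomology $\Omega^b$ in degree $-b$, supported on the zero section $\mathrm{Fl}=\mathrm{Fl}_{r,s}$ and of internal degree $2b$. Hence our space is filtered by subquotients of
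$$H^{b-a}(\mathrm{Fl},\ \Lambda^a\mathcal N|_{\mathrm{Fl}}\otimes\Omega^b),\qquad b\ge a\ge0.$$

The bundle $\mathcal N|_{\mathrm{Fl}}$ has internal degrees $0$ and $-2$. So this group lies in internal degrees at least $2(b-a)\ge0$.

The part of $\mathcal N|_{\mathrm{Fl}}$ of degree $-2$ is $(\mathfrak p_r\oplus\mathfrak p_s)/(\mathfrak p_r\cap\mathfrak p_s)\cong\mathfrak p_r+\mathfrak p_s$, a subbundle of $\mathfrak g\otimes\mathcal O$. Internal degree zero requires $a=b$, and then contributes a subspace of $\Lambda^b\mathfrak g\otimes H^0(\mathrm{Fl},\Omega^b)$. This vanishes for $b>0$, since $\mathrm{Fl}$ is smooth, projective and rational. For $b=0$ it is one-dimensional, and the identity accounts for it. This proves (S5). $\square$

## 6. Proof of Theorem B(2)

Ignore gradings, and put $a=2\omega_r$ and $c=\omega_r+\omega_{r+1}$. Since $I(a)=I(\omega_r)$, (L2) shows that $T_a^{\omega_r}$ and $T_{\omega_r}^a$ are inverse equivalences, corresponding to the identity of $Y_r$.

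For $M\in\mathcal C_r$ put $M'=T_{\omega_r}^aM$. By (L2) again, $\Phi_{r+1,r}$ takes $M$ to the module $T_c^{\omega_{r+1}}T_a^cM'$. By the projection formula, it also takes $M$ to $B_{r+1,r}\otimes^L_{A_r}M$. So this module is $\bar B_{r+1,r}\otimes_{\bar A_r}M$.

Now consider
$$\mathrm{pr}_{r+1}(V\otimes\Lambda^rV^*\otimes M').$$
The label $a$ has no entry $1$, while $\omega_{r+1}$ has $r+1$ of them. By $(*)$, $V$ must change a $0$ into a $1$, and $\Lambda^rV^*$ must change all the $2$'s into $1$'s.

If we tensor with $V$ first, the intermediate label is therefore $c$, and we obtain $T_c^{\omega_{r+1}}T_a^cM'$. If we tensor with $\Lambda^rV^*$ first, it is $\omega_r$, and we obtain $ET_a^{\omega_r}M'\cong EM$. Thus $\bar B_{r+1,r}\otimes-\cong E$, naturally in $M$. Taking right adjoints gives $\bar B_{r,r+1}\otimes-\cong F$. $\square$

**Remark.** As in [NZ], part (2) compares functors. The natural transformations descend too, since they are bimodule maps. The operators $x$ and $1+(1-x_1+x_2)t$ satisfy the Chuang–Rouquier relations, because they define the usual polynomial representation of the degenerate affine Hecke algebra. Also $x$ is nilpotent, since it has positive degree on a finite-dimensional bimodule. So this pair may be used in place of $X,T$ in Theorem A, and then all the ungraded data come from the graded action.

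## 7. Proof of Theorem B(3)

Let $M$ be a semifree dg module over $A_r\otimes_SK$. The projection formula and Lemma 2 give
$$R\mathrm{Hom}\big(\mathcal T_s,\Phi_{sr}(\mathcal T_r\otimes_{A_r}M)\big)\cong B_{sr}\otimes_{A_r}M.$$
Hence (L3) identifies $\bar B_{sr}\otimes-$ with $\Phi_{sr}:\mathcal D_r\to\mathcal D_s$.

Now write $\alpha,\beta$ for the projections from $\mathrm{Fl}_{r,s}$ to the two Grassmannians, and for their base changes. Put
$$d=d(r,s),\qquad\mathfrak n=\Omega^1_{\mathrm{Fl}_{r,s}},\qquad\mathfrak n_r=\alpha^*\Omega^1_{\mathrm{Fl}_r},\qquad\mathfrak n_s=\beta^*\Omega^1_{\mathrm{Fl}_s}.$$
In the model (2),
$$\Phi_{sr}(M)=\beta_*\,\mathrm{Res}^{\Lambda\mathfrak n}_{\Lambda\mathfrak n_s}\big(\Lambda\mathfrak n\otimes_{\Lambda\mathfrak n_r}\alpha^*M\big)\langle d\rangle.$$

Let $i_r,i_s$ be the inclusions of $\mathrm{Tot}\,\mathfrak n_r$ and $\mathrm{Tot}\,\mathfrak n_s$ in $\mathrm{Tot}\,\mathfrak n$. The formula for $\kappa$ shows that it commutes with flat pullback on the base. It also shows that $\kappa$ takes restriction to $\Lambda\mathfrak n_r$ or $\Lambda\mathfrak n_s$ to $i_r^*$ or $i_s^*$. No resolution is needed here, because the linear equations of a subbundle form a regular sequence on $\mathrm{Sym}(\mathfrak n^\vee)\otimes M$.

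Passing to right adjoints, $\kappa$ commutes with $\beta_*$ and takes $\mathcal Hom_{\Lambda\mathfrak n_r}(\Lambda\mathfrak n,-)$ to $i_{r*}$.

The quotient $\mathfrak n/\mathfrak n_r$ has rank $d$, and its determinant is the relative canonical bundle $\omega_\alpha$. Pairing into this top exterior power gives
$$\Lambda\mathfrak n\otimes_{\Lambda\mathfrak n_r}-\ \cong\ \mathcal Hom_{\Lambda\mathfrak n_r}(\Lambda\mathfrak n,-)\otimes\omega_\alpha[d]\langle-2d\rangle.$$
Since $\kappa$ takes $[d]\langle-d\rangle$ to $\{d\}$, it takes $\Phi_{sr}$ to
$$\beta_*\,i_s^*\,i_{r*}\big(\alpha^*(-)\otimes\omega_\alpha\big)\{d\}.$$

We have $\mathfrak n_r+\mathfrak n_s=\mathfrak n$, because $\mathfrak p_r\cap\mathfrak p_s=\mathfrak p_{r,s}$. So the two subbundles meet transversally, and their intersection is $W$. By ordinary base change, the last functor has kernel $\mathcal O_W\otimes\omega_\alpha\{d\}$.

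Put $D_r=\det V_r$. Define $\Gamma_r$ as the composite of the equivalence $D^b(\mathcal C_r^{\rm gr})\simeq\mathcal D_r$, the functor $\kappa$, and tensoring with $D_r^{-r}$. Let $s=r+m\ge r$.

- From $r$ to $s$, the relative cotangent bundle is $\mathcal Hom(V/V_s,V_s/V_r)$, with determinant $D_s^{n-r}D_r^{s-n}$. The twist multiplies this by $D_s^{-s}D_r^{r}$, giving $(D_sD_r^{-1})^{n-r-s}$. The shift is $\{m(n-s)\}$.
- From $s$ to $r$, the relative cotangent bundle is $\mathcal Hom(V_s/V_r,V_r)$, with determinant $D_r^{s}D_s^{-r}$. The twist multiplies this by $D_r^{-r}D_s^{s}$, giving $(D_rD_s)^m$. The shift is $\{mr\}$.

These are the kernels (1). $\square$
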